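\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A flux proof of Plakhov's lower bound\\ for the visibility of mirror bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plakhov bounded the visibility index of a mirror body from below in terms of its
volume and the radius of a ball containing it. We give a one-page proof. A ray that
arrives travelling upward and leaves travelling upward must cross every horizontal
hyperplane. The body blocks part of such a hyperplane, so a corresponding amount of
light is turned back. Averaging over the choice of ``upward'' proves the theorem in
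full generality, and with a better exponent.
\end{abstract}

\section{Introduction}

\subsection*{Setting}

Let $d\ge2$. Write $s_{d-1}$ for the area of the unit sphere $S^{d-1}$ and $b_d$ for the
volume of the unit ball in $\R^d$. A \emph{body} is a bounded open set $D\subset\R^d$
with finitely many components and a piecewise smooth mirror boundary. Throughout, $D$
lies in a closed ball $B$ of radius $r$, centred at the origin, and
\[
x=|D|/r^d .
\]

Let $\LL$ be the set of oriented lines that meet $B$. Such a line has the form
$\ell=y+\R v$, where $v\in S^{d-1}$ is its direction, $y\in v^\perp$ and $|y|\le r$. The
standard measure on lines is $d\mu=dy\,dv$, and
\[
\mu(\LL)=s_{d-1}b_{d-1}r^{d-1}.
\]
Each $\ell\in\LL$ determines a light ray that comes in from infinity along $\ell$. Almost
every ray is reflected finitely many times, transversally and at smooth points of
$\partial D$, and then leaves in some direction $v^+$. This standard fact underlies the
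definition of the visibility index (see \cite{Book,P,PR}), and as usual we ignore the
remaining null set of rays. Let $\theta=\theta(\ell)\in[0,\pi]$ be the angle between $v$
and $v^+$.

Fix a nondecreasing function $f\colon[0,\pi]\to\R$ with $f(0)=0$ and
\begin{equation}\label{eq:f}
f(\phi)=c\,\phi^k(1+o(1))\quad\text{as }\phi\to0^+,\qquad\text{where } c,k>0 .
\end{equation}
The \emph{visibility index} of $D$ is
\[
\FF(D)=\int_\LL f(\theta)\,d\mu .
\]
It does not depend on $B$, because lines that miss the body contribute nothing. In
\cite{P} a line is specified by its direction and its point of entry into $B$. By
\eqref{eq:flux} below, this gives the same measure and the same index.

\subsection*{Known results}

The main theorem of \cite{P} is the following.

\begin{theorem}[Plakhov]\label{thm:P}
There is a function $h_d$, depending only on $d$ and $f$, such that every body satisfies
$\FF(D)/r^{d-1}\ge h_d(x)$, and
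\[
h_d(x)=c_d\,x^{k+1}(1+o(1))\quad\text{as }x\to0^+ .
\]
Here, with $\mathrm{B}$ denoting the beta function,
\[
c_2=\frac{c\,k^k}{(k+1)^{k+1}}\,\frac{\pi}{2^k},\qquad
c_d=\frac{c\,k^k}{(k+1)^{k+1}}\,
\frac{s_{d-1}^{k+1}\,2^{-1-dk+2k}}
{\bigl(b_{d-1}s_{d-2}\,\mathrm{B}(\frac{d-1}2,\frac{d-2}2)\bigr)^k}\quad(d\ge3).
\]
\end{theorem}

Plakhov's proof starts from the Santal\'o--Stoyanov formula, which compares the lengths of
trajectories with the phase volume. It then uses a family of rotations, a quaternion
estimate for these rotations, a mass transport problem, and an optimization over a cutoff
angle.

For the particular weight $f(\phi)=1-\cos\phi$, where $k=2$, Plakhov and Roshchina
\cite[Theorem~4]{PR} improved the order $x^3$ to $x^2$. They also gave a bound that is
asymptotically sharp as $D$ fills $B$. They start from the same formula and analyse a
finer transport problem. To our knowledge these are the only earlier proofs of such bounds;
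see also the account of the problem in \cite[Section~1]{KPP}.

\subsection*{What is new}

We count the rays that cross a single hyperplane. The argument involves no trajectory
lengths, Santal\'o formula, rotations or mass transport, and it is the same in all
dimensions. It gives the following stronger result.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[\rm(i)] Suppose that, for every unit vector $n$, some hyperplane orthogonal to $n$ cuts
$D$ in a set of $(d-1)$-dimensional area at least $a$. Then
\[
\int_\LL\theta\,d\mu\ \ge\ 2\pi b_{d-1}\,a .
\]
\item[\rm(ii)] Put $p=\max(k,1)$ and $m=\inf_{0<\phi\le\pi}f(\phi)/\phi^p$. Then $m>0$, and
every body satisfies
\[
\frac{\FF(D)}{r^{d-1}}\ \ge\ C x^p,\qquad\text{where }
C=m\,s_{d-1}b_{d-1}\Bigl(\frac{\pi}{s_{d-1}}\Bigr)^{p}.
\]
\end{enumerate}
\end{theorem}

Part (i) does not involve $r$, and it is an equality for balls. Part (ii) lowers the exponent
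$k+1$ of Theorem~\ref{thm:P} to $\max(k,1)$ for every admissible $f$.
Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:compl} contains complements
that are not needed for those proofs.

\section{The proof}\label{sec:proof}

Describe a line by its direction $v$ and a point $q$ at which it crosses a given smooth
hypersurface with unit normal $\nu$. Projection onto $v^\perp$ multiplies the area element
$dq$ by $|\ip{v}{\nu(q)}|$, so
\begin{equation}\label{eq:flux}
d\mu=|\ip{v}{\nu(q)}|\,dq\,dv .
\end{equation}
We use two classical consequences of this formula.
\begin{enumerate}
\item[(a)] \emph{Reflection in a mirror preserves $\mu$.} Indeed, take the mirror as the
hypersurface. Reflection fixes $q$, acts on $v$ by an isometry of $S^{d-1}$, and preserves
$|\ip{v}{\nu(q)}|$.
\item[(b)] \emph{If $A$ is a measurable subset of a hyperplane with unit normal $n$, then the
lines that meet $A$ and satisfy $\ip vn>0$ have measure $b_{d-1}|A|$.} Indeed,
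$\int_{\ip vn>0}\ip vn\,dv$ is the area of the projection of a hemisphere onto $n^\perp$,
which is $b_{d-1}$.
\end{enumerate}

\begin{lemma}\label{lem}
For every hyperplane $H$ with unit normal $n$,
\[
\mu\bigl\{\ell\in\LL:\ \ip vn>0\ge\ip{v^+}n\bigr\}\ \ge\ b_{d-1}\,|D\cap H| .
\]
\end{lemma}

\begin{proof}
Call a direction $u$ \emph{upward} if $\ip un>0$. Let $U\subset\LL$ be the set of upward
lines. Let $G\subset U$ consist of those whose ray also leaves upward, and let $K\subset U$
consist of those that meet $D\cap H$. By (b), we must show that
$\mu(U\setminus G)\ge\mu(K)$.

The ray of a line $\ell\in G$ starts below $H$ and ends above $H$, so it reaches $H$. Let
$P(\ell)$ be the oriented line along which it first arrives at $H$. This line is upward,
because the ray arrives from below. It meets $B$, because it either is $\ell$ or contains
a reflection point. Its only point on $H$ belongs to the ray, and so is not in $D$. Hence
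\[
P(G)\subset U\setminus K .
\]
The map $P$ is injective, since we recover $\ell$ by tracing the ray backward from the point
$P(\ell)\cap H$. On the set of rays that are reflected exactly $j$ times before reaching $H$,
the map $P$ is a composition of $j$ reflections, so it preserves $\mu$ by (a). Summing over
$j\ge0$ gives
\[
\mu(G)=\mu(P(G))\le\mu(U)-\mu(K).
\]
Since $\mu(U)$ is finite, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Fix unit vectors $v$ and $v^+$ at angle $\theta$. The unit vectors $n$ with
$\ip vn>0\ge\ip{v^+}n$ form a lune of angle $\theta$, which occupies the fraction
$\theta/(2\pi)$ of the sphere. So, by Fubini's theorem, the average over $n\in S^{d-1}$ of
the left side in Lemma~\ref{lem} is $\frac1{2\pi}\int_\LL\theta\,d\mu$. By the lemma, that
left side is at least $b_{d-1}a$ for every $n$.

(ii) By \eqref{eq:f}, there is $\varepsilon\in(0,1)$ such that
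$f(\phi)\ge\frac c2\phi^k\ge\frac c2\phi^p$ on $(0,\varepsilon]$. On $[\varepsilon,\pi]$ we
have $f(\phi)/\phi^p\ge f(\varepsilon)/\pi^p>0$. Thus $m>0$.

For every $n$, the body lies in the slab $|\ip{\cdot}{n}|\le r$, so one of its sections
orthogonal to $n$ has area at least $a=|D|/(2r)$. Part (i) gives
\[
\frac1{\mu(\LL)}\int_\LL\theta\,d\mu\ \ge\
\frac{\pi b_{d-1}|D|/r}{s_{d-1}b_{d-1}r^{d-1}}=\frac{\pi x}{s_{d-1}} .
\]
Since $p\ge1$, Jensen's inequality now yields
\[
\FF(D)\ \ge\ m\int_\LL\theta^p\,d\mu\ \ge\
m\,\mu(\LL)\Bigl(\frac{\pi x}{s_{d-1}}\Bigr)^p=C\,r^{d-1}x^p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Take $h_d(x)=\min\{Cx^p,\ c_dx^{k+1}\}$. The inequality holds by
Theorem~\ref{thm:main}(ii). Since $C>0$ and $p<k+1$, we have $h_d(x)=c_dx^{k+1}$ for all
sufficiently small $x$.
\end{proof}

\noindent\emph{Sources of the ingredients.} Fact (a) is the conservation of \'etendue in
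optics, or the invariance of the billiard measure \cite{T}. The lune computation is
classical integral geometry, and is also familiar from random hyperplane rounding \cite{GW}.

\section{Complements}\label{sec:compl}

\subsection*{Plakhov's explicit bounds}

The second theorem of \cite{P} states that, for $f(\phi)=1-\cos\phi$, the ratio
$\FF(D)/r^{d-1}$ is at least $\frac{\pi}{54}x^3$ if $d=2$, and at least
$\frac1{27\pi}x^3$ if $d=3$. This also follows from Theorem~\ref{thm:main}(ii). We have
$1-\cos\phi=2\sin^2(\phi/2)\ge2\phi^2/\pi^2$, with equality at $\phi=\pi$. So $m=2/\pi^2$ and
$C=2b_{d-1}/s_{d-1}$. Using $x\le b_d$, we obtain
\[
\frac{\FF(D)}{r}\ge\frac{2x^2}{\pi}\ge\frac{2x^3}{\pi^2}\ge\frac{\pi x^3}{54}\quad(d=2),
\qquad
\frac{\FF(D)}{r^2}\ge\frac{x^2}2\ge\frac{3x^3}{8\pi}\ge\frac{x^3}{27\pi}\quad(d=3).
\]

\subsection*{Equality for balls}

For a ball of radius $\rho$ centred at the origin, a ray has $\theta>\phi$ exactly when
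$|y|<\rho\cos(\phi/2)$. Hence
\[
\int_\LL\theta\,d\mu
=s_{d-1}b_{d-1}\rho^{d-1}\int_0^\pi\cos^{d-1}\frac\phi2\,d\phi
=s_d\,b_{d-1}\rho^{d-1}.
\]
Since $s_d=2\pi b_{d-1}$, Theorem~\ref{thm:main}(i) is an equality with
$a=b_{d-1}\rho^{d-1}$. Any body that contains the ball has sections at least as large.
Therefore, for $f(\phi)=\phi$, \emph{no system of additional mirrors, however far it extends,
can reduce the visibility index of a ball.}

\subsection*{A better constant in the quadratic bound}

Let $f(\phi)=1-\cos\phi$. In our notation, \cite[Theorem~4]{PR} says that
\begin{equation}\label{eq:quad}
\frac{\FF(D)}{r^{d-1}}\ \ge\ \gamma\,\frac{s_{d-1}}{b_{d-1}}\,x^2
\end{equation}
holds for all $x$ with an explicit $\gamma=\gamma_d<\frac14$, and holds as $x\to0$ with
$\gamma=\frac{d}{4(d-1)}+o(1)$. Both statements follow from the next proposition. Its proof
is independent of Lemma~\ref{lem}. It uses the phase volume idea of \cite{Inv,P,PR}, but
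applies it to the cylinders circumscribed about $B$ instead of $B$ itself.

\begin{proposition}
Every body satisfies $\int_\LL|v-v^+|\,d\mu\ge s_{d-1}|D|/r$. Consequently
\eqref{eq:quad} holds with $\gamma=\frac12$ for all $d$ and all $x$.
\end{proposition}

\begin{proof}
Scale so that $r=1$. The set of states
\[
Z=\bigl\{(y+tv,\,v):\ v\in S^{d-1},\ y\in v^\perp,\ |y|\le1,\ |t|\le1\bigr\}
\]
has phase volume $2\mu(\LL)$ and contains $B\times S^{d-1}$. Parametrize the ray of
$\ell=y+\R v$ by arc length as $z(t)$, with $z(t)=y+tv$ for $t\le-1$. We claim that
\begin{equation}\label{eq:claim}
(z(t),\dot z(t))\in Z\qquad\text{for }-1\le t\le1-|v-v^+| .
\end{equation}
This is clear up to the time $t_0$ at which the ray leaves $B$. At that time $|z(t_0)|=1$,
and $\ip{z(t_0)}v\le t_0$ because the speed is $1$. For later $t$ in the stated range, the
ray moves away from $B$ along a line of $\LL$ with direction $v^+$, and
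\[
0\le\ip{z(t)}{v^+}=\ip{z(t_0)}{v}+\ip{z(t_0)}{v^+-v}+t-t_0\le t+|v-v^+|\le1 .
\]
This proves \eqref{eq:claim}.

The map $(\ell,t)\mapsto(z(t),\dot z(t))$ is injective, and its image misses
$D\times S^{d-1}$. By Liouville's theorem (the billiard flow preserves phase volume), it
carries $d\mu\,dt$ to phase volume. So \eqref{eq:claim} gives
\[
\int_\LL\bigl(2-|v-v^+|\bigr)\,d\mu\ \le\ 2\mu(\LL)-s_{d-1}|D| ,
\]
which is the first assertion. Since $1-\cos\theta=\frac12|v-v^+|^2$, the Cauchy--Schwarz
inequality gives
\[
\FF(D)\ \ge\ \frac{(s_{d-1}|D|)^2}{2\mu(\LL)}=\frac{s_{d-1}}{2b_{d-1}}\,x^2. \qedhere
\]
\end{proof}

We do not recover the sharp bound of \cite{PR} for bodies that nearly fill $B$. Nor do we
settle the question, raised in \cite{P,PR,KPP}, of whether bodies of fixed volume and
unrestricted diameter can have arbitrarily small visibility index.

\end{document}
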